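\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{examples}{Examples}
\newtheorem{remarks}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ls}{\lambda_*}

\title{A Necessary and Sufficient Condition for Explosion\\ in the Inelastic Kac Model, with the Exact Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution of the inelastic Kac model explodes when half of its mass escapes to $+\infty$ and half to $-\infty$. Bonomi, Perversi and Regazzini proved explosion, with a lower bound on its rate, for a class of heavy-tailed initial data. They asked whether it is enough that $x^\alpha$ times the tail be unbounded, $\alpha$ being the index of the stable equilibria. We give an explicit linear functional $M(a,t)$ of the initial datum such that the solution explodes at speed $a_t$ if and only if $M(a_t,t)\to\infty$. This holds for every initial datum and every degree of inelasticity, with estimates that are uniform in the datum. The question above has a negative answer. We also show that the linearized equation detects explosion for all data exactly when the degree of inelasticity is below a threshold $p_*\approx1.41$.
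\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the escape of mass to infinity in the \textit{inelastic Kac model} of Pulvirenti and Toscani \cite{PT}. Fix a degree of inelasticity $p\ge0$ and put
\[
\alpha:=\frac2{1+p},\qquad c_p(\theta):=\cos\theta\,|\cos\theta|^p,\qquad s_p(\theta):=\sin\theta\,|\sin\theta|^p .
\]
The velocity distribution $\mu(\cdot,t)$ is the probability measure whose characteristic function (c.f.) solves
\begin{equation}\label{eq}
\frac{\partial}{\partial t}\varphi(\xi,t)=\frac1{2\pi}\int_0^{2\pi}\varphi(\xi c_p(\theta),t)\,\varphi(\xi s_p(\theta),t)\,d\theta-\varphi(\xi,t).
\end{equation}
There is exactly one solution for each initial probability measure $\mu_0$ on $\R$. The case $p=0$ is Kac's equation. We write $\mu_0^*$ for the even part of $\mu_0$, and
\[
\rho(x):=x^\alpha\mu_0^*((x,+\infty))\qquad(x>0).
\]
A \textit{speed} is any function $t\mapsto a_t$ with $\inf_t a_t>0$. The solution \textit{explodes at speed} $a_t$ if
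\[
\lim_{t\to\infty}\mu((-\infty,-a_t],t)=\lim_{t\to\infty}\mu([a_t,+\infty),t)=\tfrac12 ,
\]
and it \textit{explodes} if it does so at every constant speed. To find the \textit{rate of explosion} is to decide which speeds have this property.

For $p=0$, Carlen, Gabetta and Regazzini \cite{CGR} proved that infinite initial energy causes explosion, and gave quantitative estimates. For $p>0$, the solution converges weakly when $\rho$ has a finite limit \cite{BLR}. Bonomi, Perversi and Regazzini \cite{BPR} showed that it is tight when $\rho$ is bounded. Their main theorem gives explosion, and a lower bound on the rate, under a hypothesis which requires $\mu_0^*$ to dominate the measure $\theta_m|x|^{-\alpha-1}dx$ on $\{|x|>x_m\}$, for some sequences $x_m,\theta_m\to\infty$. This forces $\rho(x)\to\infty$ and excludes all singular data. They left open whether unboundedness of $\rho$ suffices.

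Exact scales are known from the theory of self-similar solutions. We refer to Bobylev, Cercignani and Gamba \cite{BCG}, to Bassetti and Ladelli \cite{BL}, and to the later papers \cite{BBM,BKM,BDM}, which use branching random walks. Those results concern data that lie in the domain of normal attraction of a stable law, or that have a finite moment of order larger than $\alpha$. Among exploding data they cover, therefore, the tails asymptotic to a pure power.

Here we determine the explosion speeds with no assumption on $\mu_0$. Let
\[
\psi(\lambda):=\frac1\pi\int_0^{2\pi}|c_p(\theta)|^\lambda d\theta-1
=\frac{2\,\Gamma(\lambda/\alpha+1/2)}{\sqrt\pi\,\Gamma(\lambda/\alpha+1)}-1\qquad(\lambda>-\alpha/2).
\]
Then $\psi'<0<\psi''$, $\psi(0)=1$ and $\psi(\alpha)=0$. On $[0,\infty)$ the function $\psi(\lambda)-\lambda\psi'(\lambda)$ decreases strictly from $1$ to $-1$. It has a unique zero $\ls$, and $\ls>\alpha$. Put
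\[
v(\lambda):=-\psi'(\lambda),\quad v_*:=v(\ls),\quad v_0:=v(0),\quad \kappa:=\frac3{2\ls},\quad m_t:=v_*t+\kappa\log t,
\]
\[
I(z):=\min_{0\le\lambda\le\ls}\{\lambda z+\psi(\lambda)\},\qquad
D_t(r):=\frac{1+r-m_t}{t^{3/2}}\,e^{tI(r/t)}\quad(m_t\le r\le v_0t).
\]
These objects depend on $p$ alone. The initial datum enters through
\begin{equation}\label{defM}
Q(u):=\int_\R\min\Big\{1,\frac{x^2}{u^2}\Big\}\mu_0(dx),\qquad
M(a,t):=\int_{m_t}^{v_0t}Q(ae^r)\,D_t(r)\,dr .
\end{equation}
Our main result is that \textit{the solution explodes at speed $a_t$ if and only if $M(a_t,t)\to\infty$}. As a consequence, $\rho(x)\to\infty$ is sufficient for explosion but not necessary, and unboundedness of $\rho$ is not sufficient.

The proof identifies $D_t(r)$, up to constants, as the typical number of particles near $r$ in a branching random walk, uniformly from the leftmost particle to the bulk. Parts of this picture are well known. The position $m_t$ of the leftmost particle was found in \cite{ABR,HS,A}, after Bramson's work \cite{Br78} on branching Brownian motion. Levels with $r/t$ bounded away from $v_*$ are treated by Biggins \cite{Bi}. For branching Brownian motion, levels near the edge are treated in \cite{CHL,HLW} and in works cited there. We use the barrier and truncated moment method of this literature, in a form close to \cite{A,AS,Ro}, and we prove the uniform estimates that we need. Bramson's study \cite{Br83} of the KPP equation with general initial data is an earlier result in the same spirit as ours.

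Section \ref{sec:prel} contains the probabilistic representation and two auxiliary statements. The results and examples are in Section \ref{sec:res}, and the main theorem is proved in Section \ref{sec:proof}. Appendices \ref{app:A} and \ref{app:B} prove the auxiliary statements, Appendix \ref{app:C} contains the computation for a lacunary example, and Appendix \ref{app:D} deals with the linearized equation.

\section{Preliminaries}\label{sec:prel}

The letters $c,C,\delta$ denote positive constants which may change from line to line and, unless otherwise stated, depend only on $p$. We write $f\asymp g$ for $cg\le f\le Cg$. In statements involving $D_t$, the time $t$ is assumed larger than a suitable constant.

For $z\in[v_*,v_0]$, the minimum defining $I(z)$ is attained at the $\lambda$ with $v(\lambda)=z$. There $I'(z)=\lambda$ and $I''(z)=-1/\psi''(\lambda)$. Let $\beta\in[0,\ls]$, $r\in[v_*t,v_0t]$ and $\Delta:=r-v(\beta)t$. Taylor's formula gives
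\begin{equation}\label{taylor}
\frac{\Delta^2}{t}\asymp\beta r+t\psi(\beta)-tI(r/t)=\frac{\Delta^2}{2\psi''(\beta)t}+O\Big(\frac{|\Delta|^3}{t^2}\Big).
\end{equation}
Since $\psi(\ls)=-\ls v_*$, the choice $\beta=\ls$ yields
\begin{equation}\label{edge}
D_t(m_t+u)\asymp(1+u)e^{\ls u}\qquad(0\le u\le\log t).
\end{equation}
As $D_t$ is increasing, $D_t\ge c$ on its whole domain. For fixed $\beta\in[0,\ls)$ we obtain, with constants depending on $\beta$,
\begin{equation}\label{bulk}
D_t(r)\asymp\frac{e^{\beta r+t\psi(\beta)}}{\sqrt t}\quad(|\Delta|\le\sqrt t),\qquad
\int_{m_t}^{v_0t}e^{-\beta r}D_t(r)\,dr\asymp e^{t\psi(\beta)} .
\end{equation}

We use the continuous-time form of McKean's tree representation. One particle starts at the origin. Each particle waits for an exponential time of mean one. If its position is $x$, it is then replaced by two particles at $x-\log|c_p(\theta)|$ and $x-\log|s_p(\theta)|$, where $\theta$ is uniform on $(0,2\pi]$. All waiting times and angles are independent. Note that \textit{displacements are nonnegative}.

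Let $\CN_t$ be the set of particles alive at time $t$, and $\CF_t$ the history up to that time. For $j\in\CN_t$ and $s\le t$, let $x_j(s)$ be the position of the ancestor of $j$ at time $s$. The number $\nu_t$ of particles and their positions satisfy
\begin{equation}\label{laplace}
\PP\{\nu_t=k\}=e^{-t}(1-e^{-t})^{k-1},\qquad
\E\sum_{j\in\CN_t}e^{-\lambda x_j(t)}=e^{t\psi(\lambda)}\quad(\lambda>-\alpha/2).
\end{equation}
Let the $X_j$ be independent with law $\mu_0^*$, and independent of the particles. Then
\begin{equation}\label{rep}
\mu(\cdot,t)=\PP\{V_t\in\cdot\}+e^{-t}(\mu_0-\mu_0^*),\qquad V_t:=\sum_{j\in\CN_t}e^{-x_j(t)}X_j .
\end{equation}
See \cite[Section 2]{BPR} for the reduction to $\mu_0^*$, and \cite[Proposition 2.5]{BBM} or \cite[Section 1.3]{BKM} for the representation. Thus $\mu(\cdot,t)$ and the law of $V_t$ agree on symmetric sets, and explosion at speed $a_t$ means that $\PP\{|V_t|<a_t\}\to0$.

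For $\lambda\in[0,\ls]$, let $(S_n)$ be, under $\PP_\lambda$, a random walk from $0$ with step distribution $\E\sum_{j\in\CN_1}e^{-\lambda x_j(1)-\psi(\lambda)}\delta_{x_j(1)}$. Induction on $n$ gives the usual \textit{many-to-one formula}: for measurable $F\ge0$,
\begin{equation}\label{m21}
\E\sum_{j\in\CN_n}F(x_j(1),\dots,x_j(n))=\E_\lambda\big[e^{\lambda S_n+n\psi(\lambda)}F(S_1,\dots,S_n)\big].
\end{equation}
By \eqref{laplace}, the steps have mean $v(\lambda)$ and variance $\psi''(\lambda)\asymp1$, and each of their moments is bounded uniformly in $\lambda$. By the Berry--Esseen theorem there is a constant $h>1$ such that
\begin{equation}\label{BE}
\sup_y\PP_\lambda\{y\le S_n\le y+1\}\le\frac C{\sqrt n},\qquad
\PP_\lambda\{1\le S_n-nv(\lambda)\le h\}\ge\frac c{\sqrt n}.
\end{equation}
The first bound holds for all $n\ge1$, and the second for all $n\ge C$. We fix $B:=h+v_*+4\kappa$.

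The following ballot estimates are of a standard type. What matters here is their uniformity in the tilt $\lambda$ and in the drift $d$.

\begin{proposition}\label{ballot}
Let $\lambda\in[0,\ls]$, $d\in[0,v_0]$ and $Y_k:=S_k-kv(\lambda)+kd$.
\begin{itemize}
\item[\rm(i)] For $n\ge1$, $w,z\ge0$ and $y\in\R$, the event
\[
\{Y_k\ge-w\ \text{ and }\ Y_{n-k}\ge y-z-Bk^{1/4}\ \text{ for }1\le k\le n/3\}\cap\{y\le Y_n\le y+B\}
\]
has $\PP_\lambda$-probability at most $C(1+w)(1+z)(1+d\sqrt n)\,n^{-3/2}$. The factor $1+d\sqrt n$ may be omitted if $dn\le z$.
\item[\rm(ii)] For $n\ge C$ and $u:=dn$,
\[
\PP_\lambda\{Y_1,\dots,Y_n\ge0,\ u+1\le Y_n\le u+h\}\ge c(1+u)\,n^{-3/2}.
\]
\end{itemize}
\end{proposition}

The proof is in Appendix \ref{app:A}. The next lemma, proved in Appendix \ref{app:B}, collects the classical inequalities that lead from the particles back to $V_t$.

\begin{lemma}\label{sums}
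Let $\Sigma$ be the sum of finitely many independent symmetric random variables $\zeta_j$. Put $z_j:=\E\min\{1,\zeta_j^2\}$ and $Z:=\sum_jz_j$. Then
\[
\PP\{|\Sigma|>1\}\le Z,\qquad \PP\{|\Sigma|\le1\}\le CZ^{-1/2}.
\]
If $\max_jz_j\le1/40$, then also $\PP\{|\Sigma|<1\}\ge e^{-40Z}$.
\end{lemma}

\section{Results}\label{sec:res}

The function $Q$ is continuous, nonincreasing and vanishes at infinity, while $u^2Q(u)$ is nondecreasing. Hence
\begin{equation}\label{scaling}
x^{-2}M(a,t)\le M(xa,t)\le M(a,t)\qquad(x\ge1).
\end{equation}

\begin{theorem}\label{main}
For every $p\ge0$ there are positive constants $C,\delta,t_0$ such that, for every initial datum $\mu_0$, every $a>0$ and every $t\ge t_0$,
\begin{equation}\label{quant}
\mu([-a,a],t)\le C\,M(a,t)^{-\delta},\qquad \mu([-a,a]^c,t)\le C\,M(a,t)^{\delta}.
\end{equation}
The solution explodes at speed $a_t$ if and only if
\[
\lim_{t\to\infty}M(a_t,t)=+\infty .
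\]
In particular, it explodes if and only if $M(1,t)\to+\infty$.
\end{theorem}

The proof is given in Section \ref{sec:proof}. We make no attempt to optimize $\delta$. By \eqref{scaling} it is enough to consider speeds $a_t\ge1$, and we do so in the rest of this section. A first consequence removes the domination hypothesis from the theorem of \cite{BPR}.

\begin{corollary}\label{cor1}
If $\rho(x)\to\infty$, the solution explodes. It does so at every speed such that $a_t^\alpha=o\big(\inf\{\rho(x):x\ge e^{v(\alpha)t}\}\big)$.
\end{corollary}

\begin{proof}
We have $Q(x)\ge2x^{-\alpha}\rho(x)$. Restrict the integral in \eqref{defM} to $0\le r-v(\alpha)t\le\sqrt t$ and use \eqref{bulk} with $\beta=\alpha$. This gives $M(a,t)\ge c\,a^{-\alpha}\inf\{\rho(x):x\ge e^{v(\alpha)t}\}$ for $a\ge1$.
\end{proof}

Under a weak decay condition on $Q$, a single function describes the rate.

\begin{corollary}\label{cor2}
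Suppose that the solution explodes, and that $Q(xu)\le C'x^{-\veps}Q(u)$ for some $C',\veps>0$ and all $x,u\ge1$. For large $t$, let $A(t)\ge1$ solve $M(A(t),t)=1$. Then the solution explodes at speed $a_t$ if and only if $a_t=o(A(t))$. Moreover,
\[
\lim_{K\to\infty}\liminf_{t\to\infty}\mu\big(\{x:\ A(t)/K\le|x|\le KA(t)\},t\big)=1 .
\]
\end{corollary}

\begin{proof}
A solution $A=A(t)$ exists by continuity. For $1\le a\le A$ we have $(A/a)^\veps/C'\le M(a,t)\le(A/a)^2$; in particular $A(t)\to\infty$. For $a\ge A$ we have $M(a,t)\le C'(A/a)^\veps$. Now apply Theorem \ref{main}.
\end{proof}

\begin{examples}\label{ex}
Let $p>0$. Here the constants may depend on $\mu_0$.
\begin{itemize}
\item[(1)] Suppose that $\mu_0^*((x,\infty))\asymp x^{-\beta}(\log x)^\gamma$ for large $x$, where $0<\beta\le\alpha$, and $\gamma>0$ if $\beta=\alpha$. Then $Q$ has the same order, and \eqref{bulk} gives $M(a,t)\asymp a^{-\beta}(t+\log a)^\gamma e^{t\psi(\beta)}$ for $a\ge1$. The exact rate is
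\[
A(t)\asymp t^{\gamma/\beta}e^{t\psi(\beta)/\beta}.
\]
For $\gamma=0$ this is the self-similar scale of \cite{BL}. For $\beta=\alpha$ and $\gamma=1$ it is the rate $t^{1/\alpha}$ found in \cite{BPR}.

\item[(2)] Suppose that $\mu_0^*((x,\infty))\asymp(\log x)^{-\gamma}$ with $\gamma>0$. Then $M(a,t)\asymp e^t(t+\log a)^{-\gamma}$ for $a\ge1$. The solution explodes at speed $a_t$ if and only if $\log a_t=o(e^{t/\gamma})$.

\item[(3)] Let $b\ge0$ and $\gamma\in\R$. Let $\mu_0$ be carried by the points $\pm e^{k^3}$, $k\ge1$, with masses proportional to $k^\gamma e^{bk-\alpha k^3}$. Then $\liminf_{x\to\infty}\rho(x)=0$, while $\rho$ has peaks of order $k^\gamma e^{bk}$. Put $b_*:=9v(\alpha)/(8\psi''(\alpha))$. In Appendix \ref{app:C} we show that
\[
\text{the solution explodes}\iff b>b_*,\ \text{ or }\ b=b_*\text{ and }\gamma>3/2 .
\]
We also show that $\mu(\cdot,t)$ converges weakly to $\delta_0$ if $b=0$ and $\gamma<3/2$.
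\end{itemize}
\end{examples}

\begin{remarks}
(a) The third example, with $0<b<b_*$, answers the question of \cite{BPR}: $\rho$ is unbounded and there is no explosion. With $b>b_*$, it shows that explosion can occur although $\liminf\rho=0$.

(b) For $b=0$ and $0<\gamma<3/2$, the function $\rho$ is unbounded and the solution converges weakly. The reason is that the equation averages $\rho(e^r)$ over a window of width $\sqrt t$, which damps an isolated peak by the factor $t^{-1/2}$. This example contradicts the necessity part of \cite[Theorem 1]{GR}, and the statement in \cite[Proposition 2]{BPR} that weak convergence forces $\rho$ to be bounded. The arguments given there evaluate a Skorokhod representation at one specially constructed sample point, whereas the properties they combine hold only almost surely. We use neither statement.
\end{remarks}

It is natural to ask whether a simpler test would do. The obvious candidate is
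\[
\Lambda(a,t):=\E\sum_{j\in\CN_t}Q(ae^{x_j(t)})
=e^{-t}\sum_{n\ge0}\frac{(2t)^n}{n!}\,\E\,Q\Big(\frac a{|c_p(\theta_1)\cdots c_p(\theta_n)|}\Big),
\]
where the $\theta_i$ are independent and uniform. The function $\Lambda(1/|\xi|,t)$ solves the linearization of \eqref{eq} at $\varphi\equiv1$.

The ratio $\ls/\alpha$ does not depend on $p$; write it as $1+p_*$. Since $\ls$ minimizes $\psi(\lambda)/\lambda$, and this function takes equal values at $2\alpha$ and $3\alpha$, we have $1<p_*<2$. Numerically, $p_*\approx1.41$. Note that $p<p_*$ is the same as $\ls>2$.

\begin{theorem}\label{linear}
For every $p\ge0$, explosion at speed $a_t$ implies $\Lambda(a_t,t)\to\infty$. If $p<p_*$, the converse holds for every initial datum and every speed. If $p\ge p_*$, there is an initial datum for which $\Lambda(1,t)\to\infty$ and the solution does not explode.
\end{theorem}

See Appendix \ref{app:D} for the proof.

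\section{Proof of Theorem \ref{main}}\label{sec:proof}

We compare a sum over the particles with an integral against $D_t$. Step 2 gives the upper bound, Steps 3 and 4 give the lower bound, and Step 5 returns to the solution.

\medskip\noindent
\textbf{Step 1:} \textit{A class of test functions.}
Let $\CC$ be the class of nonincreasing functions $f\colon\R\to(0,\infty)$ such that $f(r+x)\ge e^{-2x}f(r)$ for all $r\in\R$ and $x\ge0$. Apart from the trivial case $\mu_0=\delta_0$, the function $r\mapsto Q(ae^r)$ belongs to $\CC$. Put
\[
Z_t(f):=\sum_{j\in\CN_t}f(x_j(t)),\qquad M_t(f):=\int_{m_t}^{v_0t}f(r)D_t(r)\,dr .
\]
All estimates below are uniform in $f\in\CC$.

The function $(r,t)\mapsto tI(r/t)$ has bounded partial derivatives on the cone $v_*t\le r\le v_0t$. Hence $fD_t$ varies by a bounded factor on each unit interval. Also,
\begin{equation}\label{time}
M_t(f)\asymp M_{t'}(f)\qquad(|t-t'|\le1).
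\end{equation}
Indeed, the increasing affine map of $[m_t,v_0t]$ onto $[m_{t'},v_0t']$ has slope $\asymp1$ and moves each point by a bounded amount, so it changes the integrand by a bounded factor.

\medskip\noindent
\textbf{Step 2:} \textit{Upper bound for $Z_t(f)$.}
We prove that
\begin{equation}\label{upper}
\PP\{Z_t(f)>KM_t(f)\}\le CK^{-\delta}\qquad(K>1).
\end{equation}
Let $n:=\lfloor t\rfloor$ and let $L\ge1$ be an integer. Put $\ell_k:=\kappa\log\frac{n+1}{n+1-k}$ for $0\le k\le n$. Then
\[
0\le\ell_k-\ell_{k-i}\le\kappa\log(1+i)\le4\kappa\, i^{1/4}\qquad(0\le i\le k).
\]
Consider the event
\[
G:=\{x_j(k)\ge v_*k+\ell_k-L\ \text{ for all }k=0,\dots,n\text{ and all }j\in\CN_k\}.
\]
Suppose that a line of descent violates this inequality for the first time at $k$. Since displacements are nonnegative, $x_j(k)-v_*k$ then lies in $[\ell_k-L-B,\ell_k-L]$. We use \eqref{m21} with $\lambda=\ls$, for which the weight is $e^{\ls(S_k-v_*k)}$. Proposition \ref{ballot}(i), with $d=z=0$, $w=L$ and $y=\ell_k-L-B$, gives
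\begin{equation}\label{Gc}
\PP(G^c)\le CLe^{-\ls L}\sum_{k=1}^n\Big(\frac{n+1}{k(n+1-k)}\Big)^{3/2}\le CLe^{-\ls L}.
\end{equation}

On $G$, no particle of $\CN_n$ lies to the left of $m_n-L$. Let $N(r)$ be the number of particles of $\CN_n$ in $[r,r+1]$, and write $r=m_n+u$. The same argument, now with $y=u+\kappa\log n$ and $z=u+L$, gives
\begin{equation}\label{near}
\E[N(r);G]\le CL(1+u+L)e^{\ls u}\qquad(u\ge-L).
\end{equation}
If $u\ge\log n$ and $r\le v_0n$, we choose instead $\lambda$ with $v(\lambda)=r/n$, and keep only the constraints $x_j(k)\ge v_*k-L$. Proposition \ref{ballot}(i), with $d=r/n-v_*$, $w=L$, $y=dn$ and $z=dn+L$, gives
\[
\E[N(r);G]\le CL(1+dn+L)\,n^{-3/2}e^{nI(r/n)} .
\]
Here $dn=u+\kappa\log n\le Cu$. Using \eqref{near} and \eqref{edge} for $0\le u\le\log n$, we conclude that
\[
\E[N(r);G]\le CL^2D_n(r)\qquad(m_n\le r\le v_0n).
\]

We now split $\E[Z_n(f);G]$ into three parts. By the last bound, the particles in $[m_n,v_0n]$ contribute at most $CL^2M_n(f)$. By \eqref{near}, those in $[m_n-L,m_n]$ contribute at most $CL^2e^{2L}f(m_n)\le CL^2e^{2L}M_n(f)$. Those to the right of $v_0n$ contribute at most $e^nf(v_0n)\le CM_n(f)$, by \eqref{bulk} with $\beta=0$.

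Since $f$ is nonincreasing, $\E[Z_t(f)\mid\CF_n]\le eZ_n(f)$. In view of \eqref{time},
\[
\E[Z_t(f);G]\le Ce^{3L}M_t(f).
\]
Markov's inequality and \eqref{Gc}, with $L=\lceil\frac14\log K\rceil$, prove \eqref{upper}.

\medskip\noindent
\textbf{Step 3:} \textit{Lower bound for the number of particles in a window.}
We prove that, for all large integers $n$ and all $r\in[m_n,v_0n]$,
\begin{equation}\label{window}
\PP\big\{\#\{j\in\CN_n:\ r\le x_j(n)\le r+h\}\ge c_1D_n(r)\big\}\ge c_1,
\end{equation}
where $c_1>0$ depends only on $p$. Write $r=m_n+u$, choose $\lambda$ with $v(\lambda)=r/n$, and put
\[
d:=u/n,\qquad g:=\psi(\lambda)+\lambda m_n/n .
\]
Then $|g|\le C$ and $\lambda u+ng=nI(r/n)$. Call $x_j(k)-km_n/n$ the \textit{height} of $j$ at time $k$. In \eqref{m21}, the heights become the walk $Y_k$ of Proposition \ref{ballot}, and the weight at time $k$ is $e^{\lambda Y_k+kg}$.

Let $N$ count the particles of $\CN_n$ whose heights are nonnegative at times $1,\dots,n$ and whose final height lies in $[u+1,u+h]$. By Proposition \ref{ballot}(ii),
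\begin{equation}\label{first}
\E N\ge cD_n(r).
\end{equation}

For the second moment, consider a particle of height $w\ge0$ at an integer time $k<n$. A descendant at time $k+1$, displaced from it by $x\ge0$, has height $w'=w+x-m_n/n$. If $w'<0$, this descendant contributes nothing to $N$. Otherwise we apply Proposition \ref{ballot}(i) to the remaining $n-k-1$ steps, with $z=u+1$ and $y=u+1-w'$. The conditional mean of the contribution, given $\CF_{k+1}$, is at most
\[
C\,\frac{(1+w')(1+u)}{(n-k)^{3/2}}\,e^{\lambda(u-w')+(n-k)g}
\le C(1+x)(1+w)e^{-\lambda w-kg}\Big(\frac n{n-k}\Big)^{3/2}D_n(r).
\]
For $k=n-1$ this bound is immediate.

The variable $\sum_{j\in\CN_1}(1+x_j(1))$ is square integrable. Indeed, each $x_j(1)$ is at most the sum of the $2(\nu_1-1)$ displacements made up to time $1$, and $\nu_1$ and the displacements have moments of all orders. Classify the pairs of distinct particles of $\CN_n$ by the last integer time $k$ at which they have the same ancestor. The subtrees starting at time $k+1$ are conditionally independent. Applying \eqref{m21} at time $k$, we obtain
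\begin{equation}\label{second}
\E[N(N-1)]\le CD_n(r)^2\sum_{k=0}^{n-1}e^{-kg}\Big(\frac n{n-k}\Big)^3q_k,
\end{equation}
where $q_k:=\E_\lambda[(1+Y_k)^2e^{-\lambda Y_k};\,Y_1,\dots,Y_k\ge0]$.

We show that the sum in \eqref{second} is bounded. Put $\veps:=\ls-\lambda$, so that $d\le v(\lambda)-v_*\le C\veps$. The function $\psi(\lambda)+\lambda v_*$ and its derivative vanish at $\ls$, and $\psi''\asymp1$. Hence
\[
g\ge c\veps^2+\Big(\frac32-\kappa\veps\Big)\frac{\log n}n\ge\frac c2\,\veps^2+\frac{3\log n}{2n}-C\,\frac{\log^2n}{n^2}.
\]
It follows that $e^{-kg}\le Ce^{-c\veps^2k}\,n^{-3k/(2n)}$ for $k\le n$.

If $\lambda\le\ls/2$, we use $q_k\le C(1+k)^2$ and $n/(n-k)\le1+k$. The $k$-th term of the sum is then at most $C(1+k)^5e^{-ck}$.

If $\lambda>\ls/2$, we use Proposition \ref{ballot}(i) with $w=0$ and $y=z=0,1,2,\dots$. Summing over $z$ gives $q_k\le C(1+d\sqrt k)(1+k)^{-3/2}$. Since $(1+d\sqrt k)e^{-c\veps^2k}\le C$, the $k$-th term is at most
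\[
C\,n^{-3k/(2n)}\Big(\frac n{n-k}\Big)^3(1+k)^{-3/2}.
\]
For $k\le n/2$ this is at most $C(1+k)^{-3/2}$. For $i:=n-k<n/2$ it is at most $Cn^{3i/(2n)}i^{-3}\le Ci^{-3/2}$, because $n^{i/n}=i^{i/n}(n/i)^{i/n}\le e^{1/e}\,i$.

So the sum is bounded in both cases. Since $D_n\ge c$, \eqref{first} and \eqref{second} give $\E N^2\le C(\E N)^2$. The Paley--Zygmund inequality now yields \eqref{window}.

\medskip\noindent
\textbf{Step 4:} \textit{Lower bound for $Z_t(f)$.}
We prove that there is a constant $C_1\ge1$ such that
\begin{equation}\label{lower}
\PP\{Z_t(f)<e^{-C_1(1+s)}M_t(f)\}\le Ce^{-s}\qquad(0\le s\le t).
\end{equation}
For $f\in\CC$,
\begin{equation}\label{fubini}
Z_n(f)\ge\frac{e^{-2h}}h\int_{m_n}^{v_0n}f(r)\,\#\{j\in\CN_n:\ r\le x_j(n)\le r+h\}\,dr .
\end{equation}
If $E_r$ is the event in \eqref{window}, it follows that $Z_n(f)\ge c\int f(r)D_n(r)\I_{E_r}dr$. The last integral takes values in $[0,M_n(f)]$ and has mean at least $c_1M_n(f)$. So it is at least $c_1M_n(f)/2$ with probability at least $c_1/2$. Thus there are constants $c_2\in(0,1)$ and $n_0$ such that
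\begin{equation}\label{positive}
\PP\{Z_n(f)\ge c_2M_n(f)\}\ge c_2\qquad(n\ge n_0).
\end{equation}

Suppose first that $n:=t-s$ is an integer and $n\ge n_0$. By the branching property,
\[
Z_t(f)\ge\sum_{j\in\CN_s}e^{-2x_j(s)}Z^{(j)}_n(f),
\]
where, given $\CF_s$, the $Z_n^{(j)}(f)$ are independent copies of $Z_n(f)$. By \eqref{positive} and \eqref{laplace}, the probability that all of them are smaller than $c_2M_n(f)$ is at most $\E(1-c_2)^{\nu_s}\le e^{-s}/c_2$. By \eqref{laplace} with $\lambda=-\alpha/4$ and Markov's inequality, $\PP\{\max_jx_j(s)>Cs\}\le e^{-s}$ for a suitable $C$. Finally, iteration of \eqref{time} gives $M_n(f)\ge e^{-C(1+s)}M_t(f)$.

This proves \eqref{lower} for such $s$. Every $s\in[0,t]$ is within distance $n_0+1$ of such a value, so the general case follows by enlarging the constants.

\medskip\noindent
\textbf{Step 5:} \textit{Conclusion.}
Take $f(r)=Q(ae^r)$, and write $Z=Z_t(f)$ and $M=M_t(f)=M(a,t)$. Given $\CF_t$, we apply Lemma \ref{sums} to $\zeta_j=e^{-x_j(t)}X_j/a$, for which $z_j=f(x_j(t))$. By \eqref{rep},
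\[
\mu([-a,a],t)\le\E\min\{1,CZ^{-1/2}\},\qquad\mu([-a,a]^c,t)\le\E\min\{1,Z\}.
\]
For the first bound in \eqref{quant} we may assume $M>1$. By \eqref{bulk}, $M\le Ce^t\le e^{2t}$, so \eqref{lower} applies with $s=(\log M)/(2C_1)$. It gives
\[
\mu([-a,a],t)\le CM^{-1/4}+CM^{-1/(2C_1)}.
\]
For the second bound we may assume $M<1$. Then \eqref{upper}, with $K=M^{-1/2}$, gives $\mu([-a,a]^c,t)\le M^{1/2}+CM^{\delta/2}$. This proves \eqref{quant}. In particular, $M(a_t,t)\to\infty$ implies explosion at speed $a_t$.

Conversely, suppose that $M(a_t,t)$ stays bounded along a sequence of times tending to infinity, and take $a=a_t$. By \eqref{upper}, there is a number $K$ such that $\PP\{Z\le K\}\ge3/4$ along this sequence. Since $\psi(\ls)<0$, \eqref{laplace} shows that $\min_jx_j(t)\to\infty$ in probability. As $\inf_ta_t>0$, it follows that $\max_jz_j\to0$ in probability. The last part of Lemma \ref{sums} then gives
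\[
\mu((-a_t,a_t),t)\ge\tfrac12e^{-40K}
\]
for all large $t$ in the sequence. So there is no explosion at speed $a_t$. The final assertion of the theorem follows from \eqref{scaling}. \qed

\appendix

\section{Proof of Proposition \ref{ballot}}\label{app:A}

We drop the subscript $\lambda$. Let $T_k=\eta_1+\dots+\eta_k$ be either of the centered walks $\pm(S_k-kv(\lambda))$. Put $b_k:=w+dk+Bk^{1/4}$ and $\tau:=\inf\{k\ge1:T_k<-b_k\}$. We first show that
\begin{equation}\label{oneside}
\PP\{\tau>n\}\le C(1+w)(d+n^{-1/2})\qquad(n\ge1).
\end{equation}
The argument combines a correlation inequality with optional stopping, an idea used in \cite{DSW}.

Since $\E T_n^2\asymp n$ and $\E T_n^4\le Cn^2$, H\"older's inequality gives $\E T_n^+=\frac12\E|T_n|\ge c\sqrt n$. Both $T_n^+$ and $\I_{\{\tau>n\}}$ are nondecreasing functions of the independent steps, so they are nonnegatively correlated by Harris's inequality. Moreover, $\E T_{\tau\wedge n}=0$ and $T_\tau+b_\tau\ge\eta_\tau$. Therefore
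\[
c\sqrt n\,\PP\{\tau>n\}\le\E[T_n+b_n;\tau>n]\le\E\, b_{\tau\wedge n}+\E[|\eta_\tau|;\tau\le n].
\]
Now $|\eta_\tau|\le\tau^{1/4}+\sum_k|\eta_k|\I_{\{\eta_k^4>k\}}$, and the series has mean at most $\E|\eta_1|^5\le C$. Hence
\[
\sqrt n\,\PP\{\tau>n\}\le C\big(1+w+d\,\E[\tau\wedge n]+\E[(\tau\wedge n)^{1/4}]\big).
\]
The right side is nondecreasing in $n$, so it also bounds $K:=\max_{1\le k\le n}\sqrt k\,\PP\{\tau>k\}$. Summing tail probabilities, we have for every integer $l\ge1$
\[
\E[\tau\wedge n]\le1+2K\sqrt n,\qquad \E[(\tau\wedge n)^{1/4}]\le l^{1/4}+K\sum_{k\ge l}k^{-5/4}.
\]
Fix $l$ large and $\veps>0$ small. If $d\sqrt n\le\veps$, the terms containing $K$ can be absorbed, and $K\le C(1+w)$. If $d\sqrt n>\veps$ and $d\le\veps$, we apply this bound at time $\lfloor\veps^2/d^2\rfloor\le n$. If $d>\veps$, \eqref{oneside} is trivial. Thus \eqref{oneside} holds in all cases.

\medskip\noindent
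\textit{Proof of} (i). We may assume $n\ge3$. By \eqref{oneside}, the constraint on the first $\lfloor n/3\rfloor$ steps has probability at most $C(1+w)(d+n^{-1/2})$. On the event in question, the last $\lfloor n/3\rfloor$ steps satisfy
\[
Y_{n-k}-Y_n\ge-z-B-Bk^{1/4}\qquad(1\le k\le n/3).
\]
This reversed walk has drift $-d\le0$. By \eqref{oneside} with zero drift, the constraint has probability at most $C\min\{1,(1+z)n^{-1/2}\}$. Given both groups of steps, the middle steps place $Y_n$ in $[y,y+B]$ with probability at most $Cn^{-1/2}$, by \eqref{BE}. The product of the three bounds is
\[
C(1+w)(1+d\sqrt n)\min\{\sqrt n,1+z\}\,n^{-3/2}.
\]
This proves the first claim. The second follows from $(1+d\sqrt n)\min\{\sqrt n,1+z\}\le1+z+dn$.

\medskip\noindent
\textit{Proof of} (ii). We use the cyclic shift argument of the classical ballot theorem; see \cite{Ta}. Let $E$ be the event in (ii) and $J:=[u+1,u+h]$. On $\{Y_n\in J\}$, continue the path by repeating its $n$ steps periodically, and put $\underline Y_k:=\min_{i\ge k}Y_i$. Then $\underline Y_n-\underline Y_0=Y_n$, and
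\[
\underline Y_{k+1}-\underline Y_k\le(Y_{k+1}-Y_k)\,\I_{\{Y_i\ge Y_k\text{ for all }i\ge k\}}.
\]
Sum over $0\le k<n$ and take expectations. Cyclic shifts preserve $Y_n$ and the joint law of the steps. Hence, by \eqref{BE},
\[
n\,\E[Y_1;E]\ge\E[Y_n;Y_n\in J]\ge c(1+u)n^{-1/2}.
\]
On the other hand, condition on $Y_1$ and apply (i) with $w=Y_1$, $z=u+1$ and $y=u+1-Y_1$. This gives
\[
\E[Y_1^2;E]\le C\,\E[Y_1^2(1+|Y_1|)]\,(1+u)n^{-3/2}\le C(1+u)n^{-3/2}.
\]
The claim follows from the Cauchy--Schwarz inequality $\PP(E)\ge\E[Y_1;E]^2/\E[Y_1^2;E]$. \qed

\section{Proof of Lemma \ref{sums}}\label{app:B}

Truncation at $1$, symmetry and Chebyshev's inequality give
\[
\PP\{|\Sigma|>1\}\le\sum_j\PP\{|\zeta_j|>1\}+\sum_j\E[\zeta_j^2;|\zeta_j|\le1]=Z .
\]

Esseen's concentration inequality \cite{Es} states that, with $\zeta_j'$ an independent copy of $\zeta_j$ and $C$ an absolute constant,
\[
\sup_x\PP\{x\le\Sigma\le x+1\}\le C\Big(\sum_j\E\min\{1,(\zeta_j-\zeta_j')^2\}\Big)^{-1/2}.
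\]
Given $\zeta_j$, symmetry shows that $|\zeta_j-\zeta_j'|\ge|\zeta_j|$ with probability at least $1/2$. So the sum on the right is at least $Z/2$, and the second bound follows.

For the third we use Selberg's minorant. The function $k(s):=1-|s|+\sin(2\pi|s|)/(2\pi)$ is a probability density on $[-1,1]$, and direct integration gives
\[
\int_{-1}^1k(s)e^{2\pi isx}ds=\frac{\sin^2(\pi x)}{\pi^2x^2(1-x^2)}\le\I_{(-1,1)}(x).
\]
For $|s|\le1$ and $z_j\le1/40$, the c.f. of $\zeta_j$ at $2\pi s$ is real and at least $1-2\pi^2z_j\ge e^{-40z_j}$. Put $x=\Sigma$ and take expectations. \qed

\section{The lacunary data of Examples \ref{ex}}\label{app:C}

In this appendix constants may depend on $b$ and $\gamma$. Put
\[
x:=(v(\alpha)t)^{1/3},\qquad H(r):=tI(r/t)-\alpha r,\qquad \chi(z):=\min\{e^{\alpha z},e^{(\alpha-2)z}\}.
\]
Since $0<\alpha<2$, we have $\chi(z)\le e^{-c|z|}$. By \eqref{defM},
\[
M(1,t)\asymp\sum_{k\ge1}k^\gamma e^{bk}J(k^3),\qquad
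J(y):=\int_{m_t}^{v_0t}\chi(r-y)\,\frac{1+r-m_t}{t^{3/2}}\,e^{H(r)}dr .
\]
By \eqref{taylor} with $\beta=\alpha$, $H(r)\le-c(r-x^3)^2/x^3$. For each $r$, one of $|r-y|$ and $|r-x^3|$ is at least $|y-x^3|/2$. Therefore
\[
J(y)\le C\exp\big(-c\min\{|y-x^3|,\ (y-x^3)^2/x^3\}\big).
\]
Let $R\ge2$. If $k^3>2x^3$, then $J(k^3)\le Ce^{-ck^3}$. If $k^3\le2x^3$ and $|k^3-x^3|>Rx^2$, then $J(k^3)\le Ce^{-cR^2x}$. For a large fixed $R$, these two groups of terms contribute $o(1)$ to $M(1,t)$.

The remaining indices satisfy $|k-x|\le R$, and they include the integer nearest to $x$. For them, the concave function $H$ has slope $O(1/x)$ on $[k^3-1,k^3+1]$. For large $t$, its tangent line at $k^3$ gives the upper bound, and integration over this interval gives the lower bound, in
\[
J(k^3)\asymp x^{-3/2}e^{H(k^3)}.
\]
By \eqref{taylor},
\[
H(k^3)=-\frac{v(\alpha)(k^3-x^3)^2}{2\psi''(\alpha)x^3}+O(1)=-4b_*x(k-x)^2+O(1).
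\]
Let $\|x\|\in[0,1/2]$ be the distance from $x$ to the nearest integer. Up to an additive term $o(1)$, we have shown that $M(1,t)$ has the order of
\[
x^{\gamma-3/2}\exp\big(x\,(b-4b_*\|x\|^2)\big).
\]
This tends to infinity exactly when $b>b_*$, or $b=b_*$ and $\gamma>3/2$. If $b=0$ and $\gamma<3/2$, it tends to zero. In that case \eqref{scaling} and \eqref{quant} give $\mu([-a,a]^c,t)\to0$ for every $a>0$.

\section{Proof of Theorem \ref{linear}}\label{app:D}

Put $\Lambda_t(f):=\E Z_t(f)$ for $f\in\CC$. In time $s$, a particle remains unsplit with probability $e^{-s}$, and it has $e^s$ descendants on average. Hence
\begin{equation}\label{timeL}
e^{-s}\Lambda_t(f)\le\Lambda_{t+s}(f)\le e^s\Lambda_t(f).
\end{equation}
By \eqref{time} and \eqref{timeL}, it suffices to consider large integer times $n$. Taking expectations in \eqref{fubini}, and using \eqref{m21} and \eqref{BE}, we get
\begin{equation}\label{mean}
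\Lambda_n(f)\ge\frac c{\sqrt n}\int_{m_n}^{v_0n}f(r)e^{nI(r/n)}dr\ge cM_n(f).
\end{equation}
Together with Theorem \ref{main}, this proves the first assertion.

\medskip\noindent
\textit{The case $\ls>2$.} We show that $\Lambda_n(f)\le CM_n(f)$. Let $r_2:=v(2)n$, so that $r_2-m_n\asymp n$. For $r\in[r_2,v_0n]$, \eqref{m21} and \eqref{BE} give $\E N(r)\le Cn^{-1/2}e^{nI(r/n)}\le CD_n(r)$. As in Step 2, the particles to the right of $r_2$ therefore contribute at most $CM_n(f)$.

By \eqref{laplace}, those to the left of $r_2$ contribute at most $f(r_2)e^{2r_2+n\psi(2)}$. This is also at most $CM_n(f)$: integrate the inequality $f(r)\ge f(r_2)e^{2(r_2-r)}$ against $D_n$ over $[r_2,r_2+\sqrt n]$, and use \eqref{bulk} with $\beta=2$. Theorem \ref{main} now gives the second assertion.

\medskip\noindent
\textit{The case $\ls\le2$.} Let $f_y(r):=\min\{1,e^{2(y-r)}\}$. For fixed $n$, $\Lambda_n(f_y)$ increases to $e^n$ as $y\to\infty$. For fixed $y$, we have $M_n(f_y)\le C\Lambda_n(f_y)\le Ce^{2y+n\psi(2)}\to0$ as $n\to\infty$, because $2\ge\ls>\alpha$. We claim that there is $c_3>0$ such that, for all large $n$ and all $y$,
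\begin{equation}\label{gap}
\Lambda_n(f_y)\ge c_3\,n^{1/3}\min\{M_n(f_y)-1,\ n\}.
\end{equation}

If $y\ge v_*n+n^{1/4}$, then \eqref{mean} and \eqref{taylor} give $\Lambda_n(f_y)\ge cn^{-1/2}\exp(\ls n^{1/4})$, which is enough. Otherwise we split the integral $M_n(f_y)$ at $v_*n+n^{2/3}$. To the right of this point, \eqref{taylor} with $\beta=\ls\le2$ gives $f_y(r)e^{nI(r/n)}\le\exp(2n^{1/4}-cn^{1/3})$, so that part is at most $1$. To the left, $1+r-m_n\le2n^{2/3}$, so that part is at most $Cn^{-1/3}\Lambda_n(f_y)$ by \eqref{mean}. This proves \eqref{gap}.

We now construct the datum by induction, starting from $n_0:=1$. At stage $k\ge1$, put $\veps_k:=e^{-n_{k-1}}$. Choose an integer $s_k\ge\max\{n_{k-1}+k,1/\veps_k\}$ so large that \eqref{gap} holds for $n\ge s_k$, and that
\[
c_3s_k^{1/3}\ge e^{2k+1},\qquad \veps_k\int D_{s_k}(r)\,dr>2,\qquad \sup_{n\ge s_k}\sum_{i<k}M_n(f_{y_i})\le1 .
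\]
Next choose $y_k\ge v_0s_k$ so large that $\Lambda_n(f_{y_k})\ge e^n/2$ for all $n\le s_k$. Then $\veps_kM_{s_k}(f_{y_k})>2$. Let $n_k$ be the first integer $n>s_k$ with $\veps_kM_n(f_{y_k})\le2$.

Since $\sum_k\veps_k<1$, we may let $\mu_0$ put mass $\veps_k$ at $e^{y_k}$ for each $k$, and the remaining mass at $0$. Then $Q(e^r)=\sum_k\veps_kf_{y_k}(r)$, and
\[
M(1,n_k)\le1+2+Ce^{n_k}\sum_{i>k}\veps_i\le C .
\]
By Theorem \ref{main}, the solution does not explode.

On the other hand, $\Lambda(1,n)\ge\veps_k\Lambda_n(f_{y_k})$, and the right side is at least
\begin{itemize}
\item $e^k/2$ for $n_{k-1}+k\le n\le s_k$, by the choice of $y_k$;
\item $e^{2k+1}$ for $s_k\le n<n_k$, by \eqref{gap};
\item $e^k$ for $n_k\le n\le n_k+k$, by the previous bound and \eqref{timeL}.
\end{itemize}
As $k$ varies, these ranges cover all large integers. Hence $\Lambda(1,t)\to\infty$. \qed

\end{document}
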